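\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\sg}{\bar{\mathfrak{g}}}
\newcommand{\sh}{\bar{\mathfrak{h}}}
\newcommand{\sn}{\bar{\mathfrak{n}}}
\newcommand{\sW}{\bar{W}}
\newcommand{\sM}{\bar{M}}
\newcommand{\sroots}{\bar{\Delta}}
\newcommand{\lam}{\lambda}
\newcommand{\slam}{\bar{\lambda}}
\newcommand{\smu}{\bar{\mu}}
\newcommand{\srho}{\bar{\rho}}
\newcommand{\eps}{\varepsilon}
\newcommand{\che}{^{\vee}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sO}{\bar{\mathcal{O}}}
\newcommand{\Pcr}{P^+_{\mathrm{crit}}}
\newcommand{\rroots}{\Delta^{\mathrm{re}}_+}
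\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\title[Characters at the critical level and the Jantzen filtration]
{Characters at the critical level and the Jantzen filtration of Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and Main Results}

\subsection{}
Fix a simple Lie algebra $\sg=\sn_-\oplus\sh\oplus\sn_+$ over $\C$ of rank $l$.
Write $\sroots\supset\sroots_+$ for its roots and positive roots, $\sW$ for its
Weyl group, $\srho$ for the half sum of $\sroots_+$, $h\che$ for its dual Coxeter
number and $(\cdot|\cdot)$ for its normalized invariant form. We work with the
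affinization
\[
 \g=\sg[t,t^{-1}]\oplus\C K\oplus\C D,
\]
in which $K$ is central and the elements $X(m)=X t^m$ satisfy
\[
 [X(m),Y(n)]=[X,Y](m+n)+m\delta_{m,-n}(X|Y)K,\qquad [D,X(m)]=mX(m).
\]
Put $\uu_\pm=t^{\pm1}\sg[t^{\pm1}]$, $\n_\pm=\sn_\pm\oplus\uu_\pm$,
$\h=\sh\oplus\C K\oplus\C D$ and $\g'=[\g,\g]$. The symbols $\Lambda_0$, $\delta$,
$\Delta_+$ and $\rroots$ have their usual meaning \cite{Kac90}. We set
$\rho=\srho+h\che\Lambda_0$, $w\circ\lam=w(\lam+\rho)-\rho$ and $q=e^\delta$.
For $\lam\in\h^*$, let $\slam=\lam|_{\sh}$, let $M(\lam)$ be the Verma module,
and let $L(\lam)$ be its simple quotient.

\subsection{}
When $\bra\lam,K\ket\ne-h\che$, the character of $L(\lam)$ is determined by
Kazhdan--Lusztig theory \cite{KasTan00}. At the remaining, \emph{critical}, level
the answer has a different shape. For generic critical $\lam$ it is
$e^\lam\prod_{\alpha\in\rroots}(1-e^{-\alpha})^{-1}$. This was predicted in
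\cite{KacKaz79} and has several proofs, among them \cite{Ku89,Gor07} and, for
classical $\sg$, \cite{Hay88}.

\subsection{}
Our subject is the opposite extreme, where $L(\lam)$ is integrable over $\sg$.
Let $\Pcr$ be the set of $\lam\in\h^*$ of critical level with $\slam$ dominant
integral. We give a short proof of the following formula, which is Theorem~1 of
Arakawa's paper \cite{Ara07}.

\begin{Th}\label{Th:Main}
For every $\lam\in\Pcr$,
\[
 \ch L(\lam)=
 \frac{\sum\limits_{w\in\sW}(-1)^{\ell(w)}e^{w\circ\lam}}
 {\prod\limits_{\alpha\in\sroots_+}(1-q^{-\bra\lam+\rho,\alpha\che\ket})
  \prod\limits_{\alpha\in\rroots}(1-e^{-\alpha})}.
\]
\end{Th}

\subsection{}
In \cite{Ara07} the formula is deduced from a description of the endomorphisms of
the Weyl module $V(\lam)$ and an equivalence of categories. The proofs of these,
by quantum Drinfeld--Sokolov reduction, are deferred to a sequel. The formula also
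follows from two papers of Frenkel and Gaitsgory. The first \cite{FreGai10} finds
the endomorphisms, using opers, the Miura transformation and the exactness of the
Drinfeld--Sokolov functor. The second \cite{FreGai09} shows that the central
quotients of $V(\lam)$ are simple, using chiral differential operators on the
group. Arakawa and Malikov \cite{AraMal12} obtain the formula from a chiral
Borel--Weil--Bott theorem, whose proof rests on the results of Frenkel and
Gaitsgory.

The proof below needs none of this machinery. Beyond textbook material it quotes
two classical results. One is the Kac--Kazhdan determinant formula
(Theorem~\ref{Th:KK}). The other is the existence of Segal--Sugawara vectors
(Theorem~\ref{Th:FF}), which is a part of the Feigin--Frenkel theorem on which
the earlier proofs also rely.

\subsection{}
Here is the plan. For $\lam\in\Pcr$ and $n\ge1$ put
\begin{equation}\label{eq:rn}
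 r_n(\lam)=l-\#\{\alpha\in\sroots_+;\ \bra\lam+\rho,\alpha\che\ket=n\}.
\end{equation}
Theorem~\ref{Th:Main} says that
$\ch L(\lam)=\ch V(\lam)\prod_{n\geq 1}(1-q^{-n})^{r_n(\lam)}$. We move the level
to $-h\che+\eps$ and study the resulting Jantzen filtration of $V(\lam)$. Its sum
formula is the one we would get from the adic filtration of a free module over a
polynomial ring with $r_n(\lam)$ generators of degree $-n$
(Proposition~\ref{Pro:sum}). The center supplies a polynomial ring over which
$V(\lam)$ is free, and whose adic filtration lies inside the Jantzen filtration
(Proposition~\ref{Pro:free}). Its number of generators of degree $-n$ is the rank
of an $l\times l$ polynomial matrix $B_n$ at $\slam$. Comparing the two filtrations
forces $\det B_n$ to vanish on as many hyperplanes as its degree allows. This
determines the rank (Proposition~\ref{Pro:rank}), and shows that the filtrations
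are equal.

Several of these ideas are borrowed. For Verma modules of generic critical weight,
Ku \cite{Ku89} and Gorelik \cite{Gor07} identified the Jantzen filtration with an
adic filtration, and the strategy of matching a lower bound against the sum
formula is found in \cite{Gor07}. These are the closest precedents for our method.
Determinant formulas for parabolically induced modules go back to Jantzen
\cite{Jan77}; see \cite{GorKac07} for vacuum modules. Dividing commutators of
central elements by $\eps$ is Hayashi's construction \cite{Hay88}. Dividing the
central elements themselves is the idea behind the renormalized enveloping algebra
of \cite{BeiDri}, which is combined with a form of Kashiwara's lemma in
\cite{FreGai04,FreGai09}. The step we have not seen elsewhere is
Proposition~\ref{Pro:rank}, where a degree count takes the place of the geometry
of opers.

\section{Jantzen filtration, central operators and the character formula}

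\subsection{Deformation of the level}
Replacing $\lam$ by $\lam+c\delta$ multiplies both sides of Theorem~\ref{Th:Main}
by $q^c$. We therefore consider only highest weights of the form
$\mu=\smu-h\che\Lambda_0$ with $\smu\in\sh^*$. The word \emph{degree}, for vectors
and operators, refers to the grading by $D$.

Let $A=\C[\eps]$, and let $\sO$ be the BGG category of $\sg$. For $N\in\sO$, let
$\uu_+$ and $D$ act on $N\otimes A$ by zero and $K$ by $\eps-h\che$. Inducing gives
a $\g$-module
\[
 \wt N=U(\uu_-)\otimes N\otimes A .
\]
Its weight spaces $\wt N^\nu$ for $\sh\oplus\C D$ are free $A$-modules of finite
rank. We label them by the weights $\nu$ of $\wt N/\eps\wt N$. When $N$ is the
Verma module $\sM(\smu)$ of $\sg$, we write $\wt M(\mu)$ for $\wt N$ and $v_\mu$
for its generator.

For $\lam\in\Pcr$, let $E$ be the simple $\sg$-module of highest weight $\slam$.
Put $\wt V=\wt E$, a quotient of $\wt M(\lam)$. The \emph{Weyl module} is
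$V=V(\lam)=\wt V/\eps\wt V$. Weyl's character formula gives
\begin{equation}\label{eq:Weyl}
 \ch V=\sum_{w\in\sW}(-1)^{\ell(w)}\ch M(w\circ\lam)
 =\frac{\sum_{w\in\sW}(-1)^{\ell(w)}e^{w\circ\lam}}
 {\prod_{n\ge1}(1-q^{-n})^l\prod_{\alpha\in\rroots}(1-e^{-\alpha})}.
\end{equation}

Let $\tau$ be the Chevalley anti-involution of $U(\g)$. If $N$ is a highest weight
module, then $\wt N$ has a unique symmetric $A$-bilinear form with
$(uv,v')=(v,\tau(u)v')$ that takes the value $1$ on the generator. Define
\[
 J^k\wt V=\{v\in\wt V;\ (v,\wt V)\subset\eps^kA\},
\]
a submodule of $\wt V$, and let $J^kV$ be its image in $V$. This is the
\emph{Jantzen filtration}. The submodule $J^1V$ is the radical of the form on $V$,
so
\begin{equation}\label{eq:top}
 V/J^1V=L(\lam).
\end{equation}
If the Gram determinant of $\wt V^\nu$ is nonzero, then by the Smith normal form
its order of vanishing at $\eps=0$ is $\sum_{k\ge1}\dim(J^kV)^\nu$.

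\subsection{The sum formula}
Let $\mathcal P$ be the Kostant partition function of $\g$.

\begin{Th}[Kac and Kazhdan {\cite[Theorem 1]{KacKaz79}}]\label{Th:KK}
As a polynomial in $\xi\in\h^*$, the Gram determinant of the contravariant form on
$M(\xi)^{\xi-\eta}$ is a nonzero constant multiple of
\[
 \prod_{\beta\in\Delta_+}\prod_{n\ge1}
 \bigl(2(\xi+\rho|\beta)-n(\beta|\beta)\bigr)^{\mult(\beta)\mathcal P(\eta-n\beta)}.
\]
\end{Th}

Set $\phi_n=\sum_{m\ge1}q^{-mn}=q^{-n}/(1-q^{-n})$.

\begin{Pro}\label{Pro:sum}
For $\lam\in\Pcr$ we have
$\displaystyle\sum_{k\ge1}\ch J^kV=\ch V\cdot\sum_{n\ge1}r_n(\lam)\phi_n$.
\end{Pro}

\begin{proof}
Fix a basis $\mathcal B$ of $U(\uu_-)$ consisting of weight vectors. Let
$\pi:U(\g')\to U(\sg)\otimes\C[K]=U(\sg)\otimes A$ be the projection along
$\uu_-U(\g')+U(\g')\uu_+$. For $N\in\sO$ define an $A$-linear operator on $\wt N$ by
\[
 S_N(u\otimes v)=\sum_{u'\in\mathcal B}u'\otimes\pi(\tau(u')u)\,v
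 \qquad(u\in\mathcal B,\ v\in N).
\]
Only those $u'$ with the same degree as $u$ contribute. The operator $S_N$
preserves weights and is functorial in $N$. Put
\[
 \Sigma(N)=\sum_\nu e^\nu\,\ord_{\eps=0}\det(S_N|_{\wt N^\nu}).
\]
For a highest weight module $N$ we have
$(u'\otimes v',u\otimes v)=(v',\pi(\tau(u')u)v)$. So the Gram matrix of $\wt N$ is
$G_NS_N$, where $G_N$ is block diagonal, with one copy of the Gram matrix of $N$
for each $u\in\mathcal B$. Since $G_E$ is invertible and independent of $\eps$,
the left side of the proposition is $\Sigma(E)$, provided that the determinants of
$S_E$ are nonzero.

Take $N=\sM(\smu)$ and apply Theorem~\ref{Th:KK} with $\xi=\mu+\eps\Lambda_0$. By
the degree zero case of that theorem and the decomposition
$U(\n_-)=U(\uu_-)\otimes U(\sn_-)$, the factors with $\beta\in\sroots_+$ make up
$\det G_N$. Cancel them, as polynomials in $\smu$ and $\eps$. The remaining roots
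are $\beta=\alpha+m\delta$ with $\alpha\in\sroots\cup\{0\}$ and $m\ge1$. Hence the
determinant of $S_N$ in weight $\mu-\eta$ is a nonzero constant multiple of
\[
 \prod_{\beta=\alpha+m\delta}\ \prod_{n\ge1}
 \bigl(2m\eps+2(\smu+\srho|\alpha)-n(\alpha|\alpha)\bigr)
 ^{\mult(\beta)\mathcal P(\eta-n\beta)}.
\]
Each linear factor has degree exactly one in $\eps$. It vanishes at $\eps=0$ if and
only if $\alpha=0$ or $n=\bra\mu+\rho,\alpha\che\ket$. In the first case
$\mult(\beta)=l$, and in the second $\mu-n\beta=s_\alpha\circ\mu-mn\delta$. Therefore
\begin{equation}\label{eq:Verma}
 \Sigma(\sM(\smu))=l\sum_{n\ge1}\phi_n\ch M(\mu)
 +\sum_{\substack{\alpha\in\sroots\\ \bra\mu+\rho,\alpha\che\ket\in\Z_{\ge1}}}
 \phi_{\bra\mu+\rho,\alpha\che\ket}\ch M(s_\alpha\circ\mu).
\end{equation}

By functoriality, the determinants of $S_N$ are multiplicative in short exact
sequences. They are nonzero for Verma modules, hence for simple modules, hence for
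all $N\in\sO$. Thus $\Sigma$ is additive on the Grothendieck group of $\sO$, in
which $[E]=\sum_w(-1)^{\ell(w)}[\sM(w\circ\slam)]$. For $\mu=w\circ\lam$, the roots
occurring in \eqref{eq:Verma} are $\alpha=w\gamma$ with $\gamma\in\sroots_+$. For
these, $\bra\mu+\rho,\alpha\che\ket=\bra\lam+\rho,\gamma\che\ket$ and
$s_\alpha\circ\mu=ws_\gamma\circ\lam$. Since
$\sum_w(-1)^{\ell(w)}\ch M(ws_\gamma\circ\lam)=-\ch V$, we obtain
\[
 \Sigma(E)=\Bigl(l\sum_{n\ge1}\phi_n
 -\sum_{\gamma\in\sroots_+}\phi_{\bra\lam+\rho,\gamma\che\ket}\Bigr)\ch V .\qedhere
\]
\end{proof}

\subsection{Segal--Sugawara operators}
Let $\wt\V=U(\uu_-)|0\ket\otimes A$ be the module $\wt N$ for the trivial
$\sg$-module $N$. It is a vertex algebra over $A$, and every $\wt N$ is a module
over it (see \cite{FreBen04}). The quotient $\V=\wt\V/\eps\wt\V$ is the affine
vertex algebra at the critical level. Choose homogeneous free generators
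$P_1,\dots,P_l$ of $S(\sg)^{\sg}$ and write $\deg P_i=d_i+1$. Recall that
$\sum_id_i=|\sroots_+|$.

\begin{Th}[Feigin and Frenkel \cite{FeiFre92}; see
{\cite[Theorem 8.1.5]{Fre07}}]\label{Th:FF}
For $i=1,\dots,l$ there is $u^i\in U(\uu_-)$ of degree $-d_i-1$ such that:
\begin{enumerate}
\item the PBW symbol of $u^i$ is obtained from $P_i$ by the substitution
$X\mapsto X(-1)$;
\item $u^i|0\ket$ is central in $\V$. That is, its modes $(u^i|0\ket)_{(k)}$ with
$k\geq0$ vanish on $\V$; equivalently, it is killed by $\sg[t]$.
\end{enumerate}
\end{Th}

Let $p^i=u^i|0\ket$, now regarded as a vector of $\wt\V$, and expand its field as
$\sum_{n\in\Z}p^i_nz^{-n-d_i-1}$. The operator $p^i_n$ has degree $n$ and commutes
with $\sh$. For $N\in\sO$, let $\cA\subset\End_A\wt N$ be the $A$-algebra generated
by the modes of all vectors of $\wt\V$. It contains the image of $U(\g')$. On any
given vector, an element of $\cA$ acts as some element of $U(\g')$. Hence $\cA$
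preserves every $\g$-submodule of $\wt N$.

\begin{Lem}\label{Lem:central}
The operators $p^i_n$ on $\wt N$ have the following properties.
\begin{enumerate}
\item $[p^i_n,\cA]\subset\eps\cA$.
\item $p^i_n\wt N\subset\eps\wt N$ if $n>0$.
\item $p^i_n$ commutes with $\sg$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $a\in\wt\V$ and $k\ge0$ we have $p^i_{(k)}a\in\eps\wt\V$. So (1) follows from
the formula $[p^i_{(m)},a_{(n)}]=\sum_{k\ge0}\binom mk(p^i_{(k)}a)_{(m+n-k)}$ and
the Leibniz rule. If $n>0$, then $p^i_n$ kills the degree zero part of $\wt N$,
which generates $\wt N$; thus (1) implies (2). Finally, $\sg$ acts on $\wt\V$
through its adjoint action on $U(\uu_-)$, which does not involve $\eps$. Hence
$\sg\,p^i=0$ in $\wt\V$, and (3) follows.
\end{proof}

\subsection{The matrices $B_n$}
Let $n\ge1$. The highest weight space of $\wt M(\mu)$ is $Av_\mu$. By
Lemma~\ref{Lem:central}(2), we may define an $l\times l$ matrix $B_n(\smu)$ by
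\begin{equation}\label{eq:B}
 p^i_n\,p^j_{-n}\,v_\mu\equiv\eps\,B_n(\smu)_{ij}\,v_\mu\pmod{\eps^2}.
\end{equation}

\begin{Lem}\label{Lem:B}
The entries of $B_n$ are polynomials on $\sh^*$, invariant under the dot action of
$\sW$. The polynomial $\det B_n$ is nonzero and has degree $|\sroots|$.
\end{Lem}

\begin{proof}
The operator $p^i_{\pm n}$ is an infinite linear combination of monomials
$X_1(k_1)\cdots X_s(k_s)$ with $s\le d_i+1$ and $\sum k_a=\pm n$. By normal
ordering, the factors with negative index stand to the left of the others. Let
$a_i\in U(\g')$ be the part of $p^i_n$ in which all indices are $\ge0$, and let
$c_j\in U(\g')$ be the part of $p^j_{-n}$ in which all indices are $\le0$. Both are
finite sums. The discarded monomials of $p^j_{-n}$ kill $v_\mu$, and those of
$p^i_n$ kill all vectors of degree $-n$. As $a_iv_\mu=0$, we get
\[
 p^i_np^j_{-n}v_\mu=[a_i,c_j]v_\mu=f_{ij}(\smu,\eps)v_\mu ,
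\]
where $f_{ij}$ is the Harish-Chandra projection of $[a_i,c_j]$.

This commutator lies in step $d_i+d_j+1$ of the PBW filtration of $U(\g')$, and its
symbol there is the Poisson bracket of the symbols of $a_i$ and $c_j$. So $f_{ij}$
is a polynomial of total degree at most $d_i+d_j+1$. Its component of that degree
is the value of this bracket at the point $\xi\in(\g')^*$ given by
$\xi|_{\sh}=\smu$, $\xi(K)=\eps$ and $\xi|_{\n_\pm}=0$.

By Theorem~\ref{Th:FF}(1), the symbol of $a_i$ is the coefficient of $z^{-n}$ in
the result of substituting $X\mapsto\sum_{k\ge0}X(k)z^{-k}$ in $P_i$. Its
differential at $\xi$ is therefore $h_i(n)$, where $h_i\in\sg$ is the differential
of $P_i$ at $\smu$. Since $P_i$ has weight zero, $h_i$ lies in $\sh$ and is the
differential of $P_i|_{\sh^*}$. In the same way, the symbol of $c_j$ has
differential $h_j(-n)$. The value of the bracket is thus
\[
 \xi([h_i(n),h_j(-n)])=n\eps\,(h_i|h_j).
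\]
Hence $(B_n)_{ij}$ is a polynomial of degree at most $d_i+d_j$, whose component of
that degree is $n(h_i|h_j)$. It follows that $\det B_n$ has degree at most
$2\sum d_i=|\sroots|$, with $n^l\det((h_i|h_j))$ as its component of that degree.
By Chevalley's theorem the $P_i|_{\sh^*}$ are algebraically independent. So
$h_1,\dots,h_l$ is a basis of $\sh$ for generic $\smu$, and this component is
nonzero.

If $\smu$ is dominant integral and $s$ is a simple reflection, then
$\wt M(s\circ\mu)$ embeds in $\wt M(\mu)$, with generator in $U(\sg)v_\mu$.
Lemma~\ref{Lem:central}(3) then gives $B_n(s\circ\smu)=B_n(\smu)$. Such $\smu$ are
Zariski dense, which proves the invariance.
\end{proof}

\subsection{A lower bound for the Jantzen filtration}
For $\lam\in\Pcr$ put $r'_n(\lam)=\rank B_n(\slam)$. For each $n\geq1$, choose
$r'_n(\lam)$ linear combinations of the $p^i_n$ and $r'_n(\lam)$ linear
combinations of the $p^j_{-n}$ that are dual to each other under the pairing
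$B_n(\slam)$. List these for all $n$ as $y_1,y_2,\dots$ and $x_1,x_2,\dots$, so that
$y_a$ has degree $n_a$, $x_a$ has degree $-n_a$, and $n_1\le n_2\le\cdots$. By
\eqref{eq:B}, in $\wt V$ we have
\begin{equation}\label{eq:dual}
 y_ax_bv_\lam\equiv\eps\,\delta_{ab}\,v_\lam\pmod{\eps^2}
 \qquad\text{if }n_a=n_b.
\end{equation}
By Lemma~\ref{Lem:central}(1), the $x_a$ induce mutually commuting
$\g'$-endomorphisms of $V$. This makes $V$ a graded module over the polynomial ring
$R=\C[x_1,x_2,\dots]$. Let $\m\subset R$ be the ideal generated by the $x_a$.

\begin{Pro}\label{Pro:free}
Let $\lam\in\Pcr$.
\begin{enumerate}
\item $\m^kV\subset J^kV$ for all $k\geq0$.
\item $V$ is free over $R$, and
\[
 \ch(V/\m V)=\ch V\cdot\prod_{n\ge1}(1-q^{-n})^{r'_n(\lam)},\qquad
 \sum_{k\ge1}\ch\m^kV=\ch V\cdot\sum_{n\ge1}r'_n(\lam)\phi_n .
\]
\end{enumerate}
\end{Pro}

\begin{proof}
(1) It suffices to show that $x_aJ^k\wt V\subset J^{k+1}\wt V$. The module $\wt V$
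is spanned over $A$ by the vectors $\tau(u)e$ with $u\in U(\uu_+)$ and $e\in E$.
For $v\in J^k\wt V$,
\[
 (x_av,\tau(u)e)=(x_auv,e)+([u,x_a]v,e).
\]
The first term is zero, because the image of $x_a$ lies in negative degrees. The
second lies in $\eps^{k+1}A$, because $[u,x_a]\in\eps\cA$ and $\cA$ preserves
$J^k\wt V$.

(2) By Lemma~\ref{Lem:central}(2), $\partial_a=\eps^{-1}y_a$ is a well-defined
operator on $\wt V$, and hence on $V$. We claim that
\begin{equation}\label{eq:Heis}
 [\partial_a,x_b]=\delta_{ab}\quad\text{on $V$, for }b\le a .
\end{equation}
For $c\in\cA$, the Jacobi identity and Lemma~\ref{Lem:central}(1) give
\[
 [[y_a,x_b],c]=[y_a,[x_b,c]]-[x_b,[y_a,c]]\in\eps^2\cA .
\]
Dividing by $\eps$, we see that $[\partial_a,x_b]$ commutes with $\g'$ on $V$. It is
therefore determined by its value on $v_\lam$. This value has degree $n_a-n_b$, so
it is zero if $n_a>n_b$. If $n_a=n_b$, it is $\delta_{ab}v_\lam$ by
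\eqref{eq:dual}. This proves \eqref{eq:Heis}.

By \eqref{eq:Heis}, $\partial_a$ acts on $Q_a=V/(x_1,\dots,x_{a-1})V$ and satisfies
$[\partial_a,x_a]=1$ there. It is locally nilpotent since it raises the degree. Let
$0\ne v\in Q_a$, and take $k$ maximal with $\partial_a^kv\ne0$. Then
$\partial_a^{k+1}x_av=(k+1)\partial_a^kv\ne0$. So $x_a$ is injective on $Q_a$, and
$\ch Q_{a+1}=(1-q^{-n_a})\ch Q_a$. Only finitely many $x_a$ affect a given degree,
so the first formula follows.

Let $F$ be an $\h$-stable complement to $\m V$ in $V$. The map $R\otimes F\to V$ is
onto, by induction on the degree. The two sides have the same character by the
first formula, so the map is bijective. Thus $V$ is free and
$\m^kV\cong\m^k\otimes F$. Finally, $\sum_{k\ge1}\ch\m^k$ counts each monomial of
$R$ as many times as it has factors. It therefore equals
$\ch R\cdot\sum_a\phi_{n_a}$, which gives the second formula.
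\end{proof}

Propositions \ref{Pro:sum} and \ref{Pro:free} combine to give
\begin{equation}\label{eq:gap}
 \sum_{k\ge1}\ch(J^kV/\m^kV)
 =\ch V\cdot\sum_{n\ge1}\bigl(r_n(\lam)-r'_n(\lam)\bigr)\phi_n .
\end{equation}
In particular, the right side has nonnegative coefficients.

\subsection{The rank of $B_n$}

\begin{Pro}\label{Pro:rank}
For all $n\ge1$ and all $\lam\in\Pcr$ we have $r'_n(\lam)=r_n(\lam)$.
\end{Pro}

\begin{proof}
We use induction on $n$, for all $\lam$ at once. Suppose that $r'_m=r_m$ on $\Pcr$
for every $m<n$. Then the coefficient of $e^{\lam-n\delta}$ on the right side of
\eqref{eq:gap} is $r_n(\lam)-r'_n(\lam)$. Hence
\begin{equation}\label{eq:upper}
 r'_n(\lam)\le r_n(\lam)\qquad\text{for all }\lam\in\Pcr .
\end{equation}

For $\alpha\in\sroots$, let $H_\alpha\subset\sh^*$ be the hyperplane
$\bra\smu+\srho,\alpha\che\ket=n$. Suppose first that $\alpha$ is simple. Then the
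dominant integral weights on $H_\alpha$ are Zariski dense in $H_\alpha$. At each of
them $r_n\le l-1$, so $\det B_n$ vanishes there by \eqref{eq:upper}. Thus
$\det B_n$ vanishes on $H_\alpha$. Every root is conjugate to a simple root, and
$w\circ H_\alpha=H_{w\alpha}$. By the invariance in Lemma~\ref{Lem:B}, $\det B_n$
vanishes on $H_\alpha$ for every $\alpha\in\sroots$.

These hyperplanes are distinct because $n\ne0$, and by Lemma~\ref{Lem:B} their
number is the degree of $\det B_n$. Consequently
\begin{equation}\label{eq:det}
 \det B_n(\smu)=C_n\prod_{\alpha\in\sroots}
 \bigl(\bra\smu+\srho,\alpha\che\ket-n\bigr),\qquad C_n\ne0 .
\end{equation}
For $\lam\in\Pcr$, only positive roots can give factors that vanish at $\slam$. By
\eqref{eq:rn}, $\det B_n$ therefore has a zero of order exactly $l-r_n(\lam)$ at
$\slam$. On the other hand, after constant row operations, $l-r'_n(\lam)$ rows of
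$B_n$ vanish at $\slam$. So this order is at least $l-r'_n(\lam)$. This gives
$r'_n(\lam)\ge r_n(\lam)$ and completes the induction.
\end{proof}

\begin{Ex}
For $\sg=\mathfrak{sl}_2$ we may take $p^1_n=\eps L_n$, where the $L_n$ are the
Sugawara operators. Put $m=\bra\smu+\srho,\alpha\che\ket$. The central charge is
$3-6/\eps$, and $L_0v_\mu=\frac{m^2-1}{4\eps}v_\mu$. The Virasoro relations give
$B_n(\smu)=\frac n2(m^2-n^2)$, in agreement with \eqref{eq:det}.
\end{Ex}

\subsection{The character formula}
By Proposition~\ref{Pro:rank}, the right side of \eqref{eq:gap} is zero. Together
with Proposition~\ref{Pro:free}, this proves the following.

\begin{Th}\label{Th:Jantzen}
Let $\lam\in\Pcr$. The Weyl module $V(\lam)$ is free over the polynomial ring $R$,
which has $r_n(\lam)$ generators of degree $-n$ for each $n\geq1$. Its Jantzen
filtration is given by $J^kV(\lam)=\m^kV(\lam)$.
\end{Th}

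\begin{proof}[Proof of Theorem \ref{Th:Main}]
By \eqref{eq:top} and Theorem~\ref{Th:Jantzen} we have $L(\lam)=V/\m V$.
Propositions \ref{Pro:free}(2) and \ref{Pro:rank} now give
\[
 \ch L(\lam)=\ch V\cdot\prod_{n\ge1}(1-q^{-n})^{r_n(\lam)}
 =\ch V\cdot\frac{\prod_{n\ge1}(1-q^{-n})^l}
 {\prod_{\alpha\in\sroots_+}(1-q^{-\bra\lam+\rho,\alpha\che\ket})}.
\]
Substituting \eqref{eq:Weyl} yields the formula.
\end{proof}

\begin{Rem}
Theorem~\ref{Th:Jantzen} also recovers the description of $\End_{\g'}V(\lam)$ in
\cite{Ara07,FreGai10} as a graded quotient of the center. An endomorphism is
determined by the image of $v_\lam$, which is a sum of singular vectors of weights
$\lam-n\delta$. The singular vectors of weight $\lam-n\delta$ form a space of
dimension at most $[V:L(\lam-n\delta)]=\dim R_{-n}$. As $R$ acts faithfully, it
follows that $\End_{\g'}V(\lam)=R$. The equivalences of categories in
\cite{Ara07,FreGai09} are neither used nor reproved here.
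\end{Rem}

\end{document}
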